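\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Solve}{Solve}
\DeclareMathOperator{\Refine}{Refine}

\begin{document}
\title{Computing Circle Packings with a Laplacian Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Lee and Quanrud showed that a primal-dual circle packing of a triangulation can be computed to accuracy $\eps$ in $\widetilde O(n\log(R/\eps))$ expected time, where $R$ is the ratio of the largest radius to the smallest. Their proof rests on the box-constrained Newton method for matrix scaling and on a lengthy structural analysis of the packing. We give a short proof that assumes only the existence of the packing and an ordinary Laplacian solver. We add a term $\lambda x$ to the angle equations for the logarithmic radii $x$ and decrease $\lambda$ gradually. By the maximum principle, the solution moves slowly in $\ell_\infty$, so it is easy to follow. The structural analysis reduces to one inversion. The same time bound follows for circle packings of arbitrary planar graphs.
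\end{abstract}

\section{Introduction}

A \emph{circle packing representation} of a planar graph $G$ assigns to each vertex $v$ a circle $C_v$ in the plane, so that
\begin{enumerate}
\item the discs bounded by the circles have disjoint interiors, and
\item two circles touch exactly when their vertices are adjacent.
\end{enumerate}
By the theorem of Koebe, Andreev and Thurston~\cite{Koebe,Andreev,Thurston}, such circles always exist. When $G$ is 3-connected, its dual $G^*$ can be packed at the same time.

\begin{defn}[Primal-Dual Circle Packing]
Let $G$ be a 3-connected plane graph with unbounded face $f_\infty$. A \emph{primal-dual circle packing representation} of $G$ has a circle $C_u$ for each $u\in V(G)\cup V(G^*)$, subject to three conditions.
\begin{enumerate}
\item The circles of the vertices represent $G$, and those of the bounded faces represent $G^*-f_\infty$.
\item $C_{f_\infty}$ encloses the other face circles and touches exactly those of its neighbours in $G^*$.
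\item If $uv$ and $ff'$ are dual edges, then $C_u,C_v$ touch at the same point as $C_f,C_{f'}$, and the two pairs cross there at a right angle.
\end{enumerate}
\end{defn}

By a \emph{triangulation} we mean a simple plane graph on at least four vertices whose faces are all triangles. Such a graph is 3-connected. We write $C_o=(s_1,s_2,s_3)$ for its outer cycle, listed counterclockwise. We use the existence theorem in the following form.

\begin{theorem}[\cite{BS,Mohar93,Mohar97}]\label{thm:exist}
Every triangulation $G$ has a primal-dual circle packing representation in which the circles of $s_1,s_2,s_3$ have radius $\sqrt3$. The centers of the vertex circles give a straight-line drawing of $G$ with the given embedding. For every face $f$, the circle $C_f$ is the incircle of the triangle drawn for the boundary of $f$, and it meets the sides at the three points where the vertex circles of $f$ touch.
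\end{theorem}

We place $s_1$ at the origin and $s_2$ on the positive horizontal axis. Following~\cite{DLQ}, we call the result the \emph{$C_o$-regular representation}. Its outer triangle is equilateral with side $2\sqrt3$, so $C_{f_\infty}$ has radius $1$.

\subsection{Related Works and Applications}

Circle packings give planar separators~\cite{MTTV} and approximations to conformal maps~\cite{RS}. Felsner and Rote~\cite{FR} describe further applications.

Mohar~\cite{Mohar93,Mohar97} approximated primal-dual packings in polynomial time, and Collins and Stephenson~\cite{CS} gave a practical iterative method. Colin de Verdi\`ere~\cite{CdV} showed that the logarithms of the radii minimize a convex function. Dong, Lee and Quanrud~\cite{DLQ} used such a function to obtain the run-time $\widetilde O(n\log(R/\eps))$. To our knowledge, theirs is the only previous proof of this bound.

That proof has three parts. The first finds a spanning tree along which radii change by polynomial factors, using a recurrence for chains of circles and a case analysis of planar cuts. The second invokes the box-constrained Newton method of Cohen, M\k{a}dry, Tsipras and Vladu~\cite{CMTV}, whose steps need a special oracle built from recursive Schur complements. This method is adapted by means of a penalty function and a doubling search for the distance to the optimum. The third part places the centers by a traversal that avoids edges with very unequal radii.

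\subsection{Our Contribution}

We keep the equations of~\cite{DLQ} and their idea of a good spanning tree, and we replace all three parts of the argument.

The main change is that no constrained optimization is needed. Write the angle equations as $g_0(x)=0$, where $x$ lists the logarithmic radii, and let $x^\lambda$ solve $g_0(x)+\lambda x=0$. For large $\lambda$ this solution is close to $0$, and for $\lambda\le n^{-9}$ it is close to the true one. The maximum principle shows that it moves only $O(\log R)$ in $\ell_\infty$ each time $\lambda$ is halved. Hence $O(\log n\log R)$ short steps cover the whole path, and we carry out each step with $O(\log n)$ Laplacian solves. The tree comes from one inversion and the connectivity of $G^*$. The centers come from an arbitrary traversal.

Several of the tools have precedents. Marteau-Ferey, Bach and Rudi~\cite{MBR} globalize Newton's method by decreasing a quadratic regularizer, with a step rule of the same form as ours. Their step count is proportional to the Euclidean norm of the solution, which here may be of order $\sqrt n\log R$. The maximum principle is what lets us use the $\ell_\infty$ norm instead. That principle is standard in circle packing, and Liu, Sidford and Tu~\cite{LST} recently used its linear form to follow a different path in $\ell_\infty$, for $M$-matrix scaling. The device of extending a function outside a box, used in Section~\ref{sec:local}, is taken from Bubeck, Cohen, Lee and Li~\cite{BCLL}. Inversion at a point of tangency is classical.

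\subsection{Our Result}

We prove the main theorem of~\cite{DLQ} (Theorem 1.4 there) in the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be a triangulation with $|V(G)|+|V(G^*)|=n$, and let $0<\eps<1/2$. Let $r^*$ and $p^*$ be the radii and centers of its $C_o$-regular representation, and put $R=r^*_{\max}/r^*_{\min}$. Then $r^*_{f_\infty}=1$ and $\ninf{r^*}=\sqrt3$, and a randomized algorithm finds radii $r$ with $r_{f_\infty}=1$ and centers $p$ such that
\begin{enumerate}
\item $1-\eps\le r_u/r^*_u\le1+\eps$ for all $u\in V(G)\cup V(G^*)$, and
\item $\ninf{p_u-p^*_u}\le\eps/R$ for all $u\in V(G)\cup V(G^*)-f_\infty$.
\end{enumerate}
Its expected run-time is
\[
O\Big(n\log^4n\,\log\frac R\eps\Big)=\widetilde O\Big(n\log\frac R\eps\Big).
\]
\end{theorem}

\begin{rem}
As in~\cite{DLQ}, arithmetic operations and evaluations of elementary functions have unit cost. Our $\widetilde O$ hides only powers of $\log n$. The algorithm is not given $R$.
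\end{rem}

Their result for general graphs (Theorem 1.6 there) follows as well.

\begin{theorem}\label{thm:general}
Let $G$ be a planar graph on $n$ vertices, and let $0<\eps<1/2$. There is a circle packing representation $(r^*,p^*)$ of $G$ with $\ninf{r^*}=O(1)$ for which radii $r$ and centers $p$ satisfying
\[
1-\eps\le r_v/r^*_v\le1+\eps,\qquad \ninf{p_v-p^*_v}\le\eps/R\qquad(v\in V(G))
\]
can be found in expected time $\widetilde O(n\log(R/\eps))$, where $R=r^*_{\max}/r^*_{\min}$.
\end{theorem}

\section{Solution Characterization}

In this section and the next, $G$, $n$, $r^*$, $p^*$ and $R$ are as in Theorem~\ref{thm:main}. Euler's formula gives $n=3|V(G)|-4\ge8$.

The outer triangle has inradius $1$ and diameter $2\sqrt3$. Thus $r^*_f\le1$ for every face $f$, and $r^*_v+\sqrt3\le\norm{p^*_v-p^*_{s_1}}_2\le2\sqrt3$ for every vertex $v\ne s_1$. In particular, $r^*_{\max}=\sqrt3$ and $R\ge\sqrt3$.

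\subsection{Angle Graph}

The \emph{reduced angle graph} $H$ has a vertex for each vertex and each bounded face of $G$, and it joins each bounded face to its three corners. It is a connected plane graph with fewer than $n$ vertices and fewer than $2n$ edges. Let $U=V(H)\setminus C_o$.

The radii from the incenter to the three sides cut each bounded face of $G$ into three kites, one for each of its edges in $H$. The kite of an edge $uw$ consists of two right triangles with legs $r^*_u,r^*_w$ and common hypotenuse $p^*_up^*_w$. Each of them has the angle
\[
\theta^*_{uw}=\arctan(r^*_w/r^*_u)
\]
at $p^*_u$. For $u\in U$ the kites at $u$ fill a full turn, so
\begin{equation}\label{eq:angle}
\sum_{w:\,uw\in E(H)}\theta^*_{uw}=\pi\qquad(u\in U).
\end{equation}

\subsection{Good Paths to the Outer Cycle}

\begin{defn}
An edge $uw$ of $H$ is \emph{good} if $1/n\le r^*_u/r^*_w\le n$.
\end{defn}

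The next lemma and theorem are versions of Claim 2.7 and Theorem 2.5 of~\cite{DLQ}.

\begin{lemma}\label{lem:face}
Let $f$ be a bounded face with corners $u,v,w$, in any order. Then
\[
\text{(a)}\quad\min(r^*_u,r^*_v)\le n\,r^*_f,\qquad\qquad\text{(b)}\quad r^*_f\le n\,r^*_u.
\]
\end{lemma}

\begin{proof}
(a) Let $\rho=\min(r^*_u,r^*_v)$. Move the origin to the point where $C_u$ touches $C_v$, and invert in the unit circle. The discs of $u$ and $v$ become half-planes separated by a strip of width $1/(2r^*_u)+1/(2r^*_v)\le1/\rho$. The disc of any other vertex is mapped into this strip, so its image is a disc of diameter at most $1/\rho$.

The circle $C_f$ passes through the origin and meets $C_w$. Hence the image of the disc of $w$ contains a point of norm at least $1/(2r^*_f)$. Choose $s\in C_o\setminus\{u,v\}$. Its disc has radius $\sqrt3\ge\rho$, so its image contains a point of norm at most $1/\rho$. Since $G$ is 3-connected, $G-u-v$ has a path from $w$ to $s$. The two points are therefore linked by a chain of at most $|V(G)|-2$ touching image discs, and
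\[
\frac1{2r^*_f}\le\frac1\rho+\frac{|V(G)|-2}{\rho}\le\frac n{2\rho}.
\]

(b) Say $r^*_v\le r^*_w$, so that $r^*_v\le nr^*_f$ by (a). The half-angles of $f$ at $u$ and $v$ sum to less than $\pi/2$, so their tangents $r^*_f/r^*_u$ and $r^*_f/r^*_v$ have product less than $1$. Thus $r^*_f<r^*_u\,r^*_v/r^*_f\le nr^*_u$.
\end{proof}

\begin{theorem}\label{thm:good}
Every vertex of $H$ is joined to $C_o$ by a path of good edges.
\end{theorem}

\begin{proof}
For any edge of $G$, take an endpoint of smallest radius. By Lemma~\ref{lem:face}, it has a good edge to each bounded face containing that edge. So adjacent bounded faces are joined by a good path, and each face adjacent to $f_\infty$ has a good edge to $C_o$. As $G^*$ is connected, the theorem holds for all bounded faces.

If $v$ is an inner vertex of $G$, then by~\eqref{eq:angle} some face $f$ at $v$ has $r^*_f/r^*_v\ge\theta^*_{vf}\ge\pi/n$. By Lemma~\ref{lem:face}(b), the edge $vf$ is good.
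\end{proof}

\section{Computing the Primal-Dual Circle Packing}

\subsection{Formulation}

We work with vectors in $\R^U$, always extended by zero on $C_o$. The target is $x^*_u=\log(r^*_u/\sqrt3)$, which satisfies $\ninf{x^*}=\log R$. Let $B$ be the signed incidence matrix given by $(Bx)_{vf}=x_v-x_f$ for $vf\in E(H)$.

The function $\psi(t)=\arctan(\exp t)-\pi/4$ is bounded, odd and increasing. From $\psi'(t)=1/(2\cosh t)$ we get
\begin{equation}\label{eq:psi}
\tfrac12\exp(-|t|)\le\psi'(t)\le\tfrac12,\qquad \psi'(t')\le\exp(|t'-t|)\,\psi'(t).
\end{equation}
Put $d_u=\pi-\frac\pi4\deg_H(u)$ for $u\in U$, so that $\ninf d\le n$. For $\lambda\ge0$, with $\psi$ applied to each coordinate, define
\[
g_\lambda(x)=d+B^\top\psi(Bx)+\lambda x,\qquad\text{that is,}\qquad
g_\lambda(x)_u=d_u+\sum_{w:\,uw\in E(H)}\psi(x_u-x_w)+\lambda x_u.
\]
Since $\psi(x^*_u-x^*_w)=\pi/4-\theta^*_{uw}$, Equation~\eqref{eq:angle} says that $g_0(x^*)=0$.

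We use Theorem~\ref{thm:good} only through the following consequence.

\begin{corollary}\label{cor:edge}
We have $\log R\le n\log n$. Moreover, for every $h\in\R^U$ there is an edge $e$ of $H$ such that
\[
|(Bh)_e|\ge\frac{\ninf h}{n},\qquad\text{and}\qquad\psi'(t)\ge\frac1{6n}\quad\text{whenever }|t-(Bx^*)_e|\le1.
\]
\end{corollary}

\begin{proof}
Each vertex reaches $C_o$ along fewer than $n$ good edges, and each good edge has $|(Bx^*)_e|\le\log n$. This gives the first claim. For the second, take such a path from a vertex where $|h_u|$ is largest, and choose the edge on it where $|(Bh)_e|$ is largest. The bound on $\psi'$ follows from~\eqref{eq:psi}.
\end{proof}

\subsection{The Regularization Path}

\begin{lemma}[Maximum principle]\label{lem:max}
For each $\lambda>0$, the map $g_\lambda$ has a unique zero $x^\lambda$, and every $y\in\R^U$ satisfies
\[
\ninf{y-x^\lambda}\le\ninf{g_\lambda(y)}/\lambda.
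\]
\end{lemma}

\begin{proof}
The map $x\mapsto-g_0(x)/\lambda$ is continuous and bounded, so it has a fixed point $x^\lambda$ by Brouwer's theorem. This is a zero of $g_\lambda$. Let $h=y-x^\lambda$, and choose $u\in U$ with $|h_u|=\ninf h$. Suppose $h_u\ge0$; the other case is symmetric. Every neighbour $w$ has $h_w\le h_u$, that is, $y_u-y_w\ge x^\lambda_u-x^\lambda_w$. As $\psi$ is increasing,
\[
g_\lambda(y)_u=g_\lambda(y)_u-g_\lambda(x^\lambda)_u\ge\lambda h_u.
\]
This proves the inequality, which in turn gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:path}
Let $0<\lambda\le\mu$. Then
\begin{enumerate}
\item[(a)] $\ninf{x^\lambda}\le n/\lambda$ and $\ninf{x^\lambda}\le2\log R$;
\item[(b)] $\ninf{x^\mu-x^\lambda}\le(\mu/\lambda-1)\ninf{x^\mu}$;
\item[(c)] $\ninf{x^\lambda-x^*}\le1/16$ if $\lambda\le n^{-9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply Lemma~\ref{lem:max} at $y=0$, $x^*$ and $x^\mu$, where $g_\lambda(y)$ equals $d$, $\lambda x^*$ and $(\lambda-\mu)x^\mu$ respectively.

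For (c), let $h=x^\lambda-x^*$. Take the inner product of $g_0(x^\lambda)-g_0(x^*)=-\lambda x^\lambda$ with $h$. Since $\ninf{x^\lambda}\le2n\log n\le n^2$, we obtain
\[
\sum_{e\in E(H)}\Big(\psi\big((Bx^\lambda)_e\big)-\psi\big((Bx^*)_e\big)\Big)(Bh)_e=-\lambda\langle x^\lambda,h\rangle\le\lambda n^3\ninf h.
\]
All terms of the sum are nonnegative. Suppose $\ninf h>1/16$. The edge given by Corollary~\ref{cor:edge} then has $|(Bh)_e|\ge\ninf h/n>1/(16n)$, so its term is at least $\frac1{6n}\cdot\frac1{16n}\cdot\frac{\ninf h}n$. This forces $\lambda\ge1/(96n^6)>n^{-9}$.
\end{proof}

\subsection{Local Convergence}\label{sec:local}

Our one algorithmic black box is a Laplacian solver, used at a fixed accuracy. We write $\norm h_A=\sqrt{h^\top Ah}$.

\begin{theorem}[Spielman and Teng~\cite{ST}, planar case]\label{thm:solver}
Let $A$ be a symmetric, positive definite, weakly diagonally dominant matrix of order at most $n$. Suppose its off-diagonal entries are nonpositive and the nonzero ones form a planar graph. Given $b$, one can compute in expected time $O(n\log^2n)$ a vector $\Solve(A,b)$ with
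\[
\norm{\Solve(A,b)-A^{-1}b}_A\le0.1\,\norm{A^{-1}b}_A.
\]
\end{theorem}

Set $x^0=x^*$. Suppose we have a point $y$ near $x^\lambda$. We would like to take Newton steps with the Jacobian frozen at $y$, but the iterates might leave the region where the slopes of $\psi$ are under control. We therefore continue $\psi$ linearly outside that region.

\medskip
\noindent\textbf{Procedure} $\Refine(y,\lambda,\delta)$.
\begin{enumerate}
\item Let $t_e=(By)_e$ and $c_e=\psi'(t_e)$, and let $A=B^\top\diag(c)B+\lambda I$.
\item Let $\widetilde\psi_e$ be the continuous function that equals $\psi$ on $[t_e-\frac14,t_e+\frac14]$ and has slope $c_e$ elsewhere. Let $\widetilde g(z)=d+B^\top\widetilde\psi(Bz)+\lambda z$, with $\widetilde\psi_e$ applied to coordinate $e$.
\item Starting from $z=y$, repeat $z\leftarrow z-\Solve(A,\widetilde g(z))$ for $\lceil\log_2(n^7/\delta)\rceil$ steps. Return $z$.
\end{enumerate}

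\begin{lemma}\label{lem:refine}
Let $\lambda=0$ or $n^{-10}\le\lambda\le16n$, and let $0<\delta<1$. If $\ninf{y-x^\lambda}\le1/8$, then $\Refine(y,\lambda,\delta)$ returns $z$ with $\ninf{z-x^\lambda}\le\delta$.
\end{lemma}

\begin{proof}
Note that $|t_e-(Bx^\lambda)_e|\le1/4$ for every edge $e$. We first show that
\begin{equation}\label{eq:norms}
n^{-5}\ninf h\le\norm h_A\le n^2\ninf h\qquad(h\in\R^U).
\end{equation}
We have $\norm h_A^2=\sum_ec_e(Bh)_e^2+\lambda\norm h_2^2\le(4n+16n^2)\ninf h^2$, which gives the upper bound. If $\lambda\ge n^{-10}$, the term $\lambda\norm h_2^2$ gives the lower bound. If $\lambda=0$, the edge from Corollary~\ref{cor:edge} alone contributes at least $\ninf h^2/(6n^3)$, which suffices. Thus $A$ is positive definite. It is a nonnegative diagonal matrix plus a weighted Laplacian of the planar graph $H[U]$, so Theorem~\ref{thm:solver} applies.

Each $(Bx^\lambda)_e$ lies in the interval where $\widetilde\psi_e=\psi$, so $\widetilde g(x^\lambda)=0$. By~\eqref{eq:psi}, every difference quotient of $\widetilde\psi_e$ lies in $[0.7c_e,1.3c_e]$. Hence, for any $z$ and $h=z-x^\lambda$,
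\[
\widetilde g(z)=\widetilde g(z)-\widetilde g(x^\lambda)=Mh,\qquad M=B^\top\diag(m)B+\lambda I,
\]
for some weights $m_e\in[0.7c_e,1.3c_e]$ depending on $z$. Since $0.7A\preccurlyeq M\preccurlyeq1.3A$, the operator $A^{-1}M$ has its eigenvalues in $[0.7,1.3]$, and it is self-adjoint for the inner product defined by $A$. The error after one more step is therefore
\[
\norm{h-\Solve(A,Mh)}_A\le\norm{h-A^{-1}Mh}_A+0.1\norm{A^{-1}Mh}_A\le(0.3+0.13)\norm h_A\le\tfrac12\norm h_A.
\]
By~\eqref{eq:norms}, after $k$ steps we have $\ninf{z-x^\lambda}\le2^{-k}n^7\ninf{y-x^\lambda}$, and the lemma follows.
\end{proof}

\subsection{Computing the Radii}

\begin{theorem}\label{thm:radii}
Given $0<\eta<1$, we can compute $x$ with $\ninf{x-x^*}\le\eta/R$ using $O(\log^2n\log R+\log(n/\eta))$ calls to $\Solve$ and $O(n)$ further operations per call.
\end{theorem}

\begin{proof}
The algorithm is as follows.
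\begin{enumerate}
\item Set $\lambda\leftarrow16n$ and $y\leftarrow0$.
\item While $\lambda>n^{-9}$, divide $\lambda$ by $1+\dfrac1{16(1+\ninf y)}$ and then set $y\leftarrow\Refine(y,\lambda,1/16)$.
\item Return $\Refine(y,0,\delta)$, where $\delta=\eta\exp(-1-\ninf y)$.
\end{enumerate}
We claim that $\ninf{y-x^\lambda}\le1/16$ before and after each round of Step 2. Initially this holds by Lemma~\ref{lem:path}(a). Consider a round that lowers the parameter from $\mu$ to $\lambda$, and note that $\lambda\ge n^{-10}$. At the start of the round $\ninf{x^\mu}\le1+\ninf y$, so Lemma~\ref{lem:path}(b) gives $\ninf{x^\mu-x^\lambda}\le1/16$. Thus $\ninf{y-x^\lambda}\le1/8$, and by Lemma~\ref{lem:refine} the call to $\Refine$ restores the claim.

By the claim and Lemma~\ref{lem:path}(a), $\ninf y\le2\log R+1$ throughout. Each round therefore lowers $\log\lambda$ by $\Omega(1/\log R)$. So there are $O(\log n\log R)$ rounds, each with $O(\log n)$ calls to $\Solve$.

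When the loop ends, $\ninf{y-x^*}\le1/8$ by Lemma~\ref{lem:path}(c). In particular $\ninf y$ is within $1/8$ of $\log R$, so $\delta\le\eta/R$ and $\delta=\Omega(\eta/R)$. By Lemma~\ref{lem:refine}, Step 3 reaches the required accuracy, and it makes $O(\log(nR/\eta))$ calls.
\end{proof}

\subsection{Computing the Centers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:radii} with $\eta=\eps/(20n^2)$. By Theorem~\ref{thm:solver}, this takes the stated expected time. It gives $x$ with $\ninf{x-x^*}\le\gamma$, where $\gamma=\eps/(20n^2R)$. Output $r_{f_\infty}=1$ and $r_u=\sqrt3\exp(x_u)$ for $u\in V(H)$. These radii satisfy the first requirement. Also, since $\psi'\le1/2$, each angle $\theta_{uw}=\arctan(r_w/r_u)$ is within $\gamma$ of $\theta^*_{uw}$.

For each ordered pair $(u,w)$ adjacent in $H$, let $\alpha^*_{uw}$ be the direction of $p^*_w-p^*_u$, modulo $2\pi$. If $f$ is the bounded face containing $s_1s_2$, then $\alpha^*_{s_1f}=\theta^*_{s_1f}$. Furthermore,
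\[
\alpha^*_{wu}=\alpha^*_{uw}+\pi,\qquad\alpha^*_{uw'}=\alpha^*_{uw}+\theta^*_{uw}+\theta^*_{uw'},
\]
where $w'$ follows $w$ counterclockwise around $u$ without crossing the unbounded face. Since $H$ is connected, these relations link all the ordered pairs, of which there are fewer than $4n$. Propagate them from $(s_1,f)$ by any graph search, with $\theta$ in place of $\theta^*$. This yields every direction with error at most $8n\gamma$.

The length $\sqrt{r_u^2+r_w^2}$ is within a factor $\exp(\gamma)$ of $\norm{p^*_w-p^*_u}_2\le2$. So we know each vector $p^*_w-p^*_u$ up to Euclidean error $4\gamma+2\cdot8n\gamma\le20n\gamma$. Set $p_{s_1}=0$ and add up these vectors along any spanning tree of $H$. Every center then has error at most $20n^2\gamma=\eps/R$. The whole layout takes $O(n)$ operations.
\end{proof}

\section{Computing the Primal Circle Packing}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
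We may assume $n\ge3$. In linear time, embed $G$ and add edges to make it maximal planar~\cite{HT,Read}. Subdivide each added edge once. Then put a new vertex in each face and join it to all vertices on the boundary of that face. The result is a triangulation $T$ on $O(n)$ vertices that contains $G$ as an induced subgraph, and every face of $T$ has a corner in $G$.

Choose any face of $T$ as the unbounded one. The target $(r^*,p^*)$ is the restriction to $V(G)$ of the $C_o$-regular representation of $T$. Its largest radius is $\sqrt3$, and its smallest is $\rho=\sqrt3/R$. Let $R_T\ge R$ be the ratio for the full primal-dual representation of $T$. By Theorem~\ref{thm:main}, it suffices to show that $R_T=O(nR)$.

Suppose a circle of radius $a$ externally touches three discs with disjoint interiors and radii at least $b$. Shrink these discs to radius $b$, keeping the points of contact. Two of their centers are then at distance at most $\sqrt3(a+b)$. Hence $2b\le\sqrt3(a+b)$, and so $a\ge b/7$.

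A vertex placed in a face has three neighbours in $G$, so its radius is at least $\rho/7$. A subdividing vertex has two neighbours in $G$ and a neighbour placed in a face, so its radius is at least $\rho/49$. By Lemma~\ref{lem:face}(a), every dual radius is $\Omega(\rho/n)$. Thus $R_T=O(nR)$.
\end{proof}

\end{document}
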